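\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vW}{\mathbf{W}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\ep}{ep}

\title[Local search for large average submatrices]{Local search reaches the algorithmic threshold for large average submatrices of a Gaussian random matrix}
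\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Measure the average of a $k\times k$ submatrix of an $n\times n$ Gaussian matrix in units of $\sqrt{2\log(n/k)/k}$. Typical local maxima lie at level $1$, where the Gibbs measure is predicted to shatter and freeze. The best known algorithm reaches level $4/3$, which is conjectured to be optimal. For all $k\to\infty$ with $k=o(n)$ we determine the long range connectivity of the landscape, and show that a reversible local chain crosses the whole interval between these two levels.

The first result concerns simulated tempering with single row or column swaps, a uniform start, and explicit non-equilibrium weights. With maximal inverse temperature $B\ge1$, it reaches level $\frac43-\frac1{3B^3}$ in subexponential time, and needs exponential time to go higher. The time is polynomial in $n$ when $k\le\sqrt{\log n/\log\log n}$. With equilibrium weights the same chain does not pass level $1$ in subexponential time. Ordinary simulated annealing with restarts also approaches $4/3$ in subexponential time.

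The second result is that $4/3$ is exactly the percolation threshold of the superlevel sets. For $1<x<4/3$, the number of disjoint long paths above level $x$ has exponential rate $(4-3x)^{2/3}$. The proofs rest on a structure lemma for the saddles of the landscape, obtained from a nearly submodular set function.
\end{abstract}
\maketitle

\section{Introduction}

The search for a $k\times k$ submatrix with large average is a basic form of biclustering, and in practice it is carried out by local improvement \cite{SWPN}. Bhamidi, Dey and Nobel \cite{BDN} began the study of the landscape that such procedures explore when the data are independent standard Gaussians. In units of $\sqrt{2\log n/k}$, they showed that the global maximum is at level $\sqrt2$ and that, for fixed $k$, typical local maxima are at level $1$.

Gamarnik and Li \cite{GL} proved that for fixed $k$ the LAS algorithm of \cite{SWPN} does stop at level $1$. They also found a method of a different kind, the incremental greedy procedure (IGP), which grows a submatrix from a single entry and reaches level $4/3$. Bhamidi, Gamarnik and Gong \cite{BGG} showed that $4/3$ is optimal among online algorithms, and conjectured that it is optimal among polynomial time algorithms as soon as $k\to\infty$.

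The interval between $1$ and $4/3$ is puzzling. By the replica computation of Erba, Krzakala, P\'erez and Zdeborov\'a \cite{EKPZ}, the Gibbs measure breaks into exponentially many frozen clusters at level $1$. Such a transition is usually expected to stop reversible local dynamics. Two questions arise. Does the value $4/3$ mark a change in the connectivity of the landscape? And can a generic local search, which sees only the averages of the submatrices it tries, get there?

We answer both questions affirmatively. Arbitrarily long paths of single swaps exist at every level below $4/3$ and at no level above it. Above level $1$ these paths run through a set that is exponentially smaller than the expected size of the superlevel set. This set has its own free energy, which we compute, and it lies in a region separated from the bulk of the Gibbs measure by a bottleneck. The bottleneck helps the search: a chain that starts at infinite temperature stays inside the region for an exponentially long time, and so never meets the deep traps. If the temperatures are weighted by the free energy of the region, simulated tempering follows it up to $4/3$.

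\subsection{Outline of the Paper}
Section~\ref{sec:res} states the results and discusses related work. Section~\ref{sec:pre} contains three preliminary lemmas. The bottleneck is constructed in Section~\ref{sec:saddle} and the long paths in Section~\ref{sec:paths}. Section~\ref{sec:chains} proves the results on Markov chains, and Section~\ref{sec:perc} proves the percolation theorem.

\section{Statement and Discussion of Principal Results}\label{sec:res}

\subsection{Basic Definitions and Notation}
Let $\vW=((w_{ij}))$ be an $n\times n$ matrix of independent standard Gaussians. Throughout, $k=k_n\to\infty$ and $k=o(n)$. Put
\[
L:=\log(n/k),\qquad N:=kL .
\]
Then $k=o(N)$ and $\log n=o(N)$. ``With high probability'' (w.h.p.) means with probability tending to one. We write $\PP$ and $\EE$ for probability and expectation conditional on $\vW$.

A \emph{line} is a row or a column. For a set $V$ of lines, let $E(V)$ be the set of pairs $(i,j)$ such that row $i$ and column $j$ both belong to $V$, and let $H(V):=\sum_{(i,j)\in E(V)}w_{ij}$. A \emph{state} is a set of $k$ rows and $k$ columns. The set $\sS$ of states has size $e^{(2+o(1))N}$, so exhaustive search takes time exponential in $N$. The \emph{level} of a state is its normalized average
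\[
x(S):=\frac{H(S)}{k^2\sqrt{2L/k}} .
\]
For $k=n^{o(1)}$ this agrees asymptotically with the normalization in the introduction.

Two states are \emph{neighbors} if one is obtained from the other by replacing a single line. Each state has $D:=2k(n-k)$ neighbors. A \emph{path} is a sequence of states in which consecutive states are neighbors. The \emph{Metropolis chain} for a weight $\Pi:\sS\to(0,\infty)$ proposes a uniform neighbor $S'$ of the current state $S$ and accepts it with probability $\min\{1,\Pi(S')/\Pi(S)\}$. A Metropolis step \emph{at inverse temperature $b$} uses the weight $e^{2bNx(S)}$.

Our results involve three functions:
\[
F(b):=\begin{cases}2+b^2,&0\le b\le1,\\[2pt] \frac{8b}3+\frac1{3b^2},&b\ge1,\end{cases}
\qquad
\cE(b):=\tfrac12F'(b)=\begin{cases}b,&0\le b\le1,\\[2pt] \frac43-\frac1{3b^3},&b\ge1,\end{cases}
\]
\[
\sigma(x):=\min_{b\ge0}\{F(b)-2bx\}=\begin{cases}2-x^2,&0\le x\le1,\\[2pt] (4-3x)^{2/3},&1\le x<\frac43 .\end{cases}
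\]
The function $\cE$ is increasing and $1$-Lipschitz, and $F(b)=\sigma(\cE(b))+2b\cE(b)$. We set
\[
\pi_b(S):=\exp\{N(2b\,x(S)-F(b))\}.
\]
These weights are not normalized to be probabilities.

\subsection{Simulated Tempering}
Fix $B>0$ and a function $G:[0,B]\to\mathbb R$. Simulated tempering \cite{MP} with weight function $G$ is the following procedure.
\begin{tabbing}
{\bf Output: } \= \kill
{\bf Start:} \> Choose a state $S$ uniformly at random.\\[.05in]
{\bf Loop:} \> Draw $b\in\{0,B/k,2B/k,\dots,B\}$ with probability proportional to $e^{N(2b\,x(S)-G(b))}$.\\
\> Update $S$ by one Metropolis step at inverse temperature $b$.\\[.05in]
{\bf Output:} \> The best state seen.
\end{tabbing}
All the Gibbs weights are nondecreasing in $x(S)$. Hence the sequence of states is exactly the Metropolis chain for
\begin{equation}\label{eq:Pi}
\Pi(S):=\sum_b e^{N(2b\,x(S)-G(b))},
\end{equation}
where the sum runs over the grid. Let $\tau(x)$ be the first time at which the level is at least $x$.

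\begin{thm}[Level reached by tempering]\label{thm:temp}
Fix $B>0$ and $\eps>0$. In parts (a)--(c) take $G=F$.
\begin{enumeratea}
\item For every $c>0$, w.h.p.\ $\tau(\cE(B)-\eps)\le e^{cN}$.
\item There is a constant $C$, depending only on $B$, such that if $k\le\sqrt{\log n/\log\log n}$ then w.h.p.\ $\tau(\cE(B)-\eps)\le n^{C}$.
\item There is $c>0$ such that w.h.p.\ $\tau(\cE(B)+\eps)>e^{cN}$.
\item Suppose instead that $B>1$ and that $G$ is continuous, with $G=F$ on $[0,1]$ and $G>F$ on $(1,B]$. Then there is $c>0$ such that w.h.p.\ $\tau(1+\eps)>e^{cN}$.
\end{enumeratea}
\end{thm}

Since $\cE(B)\to4/3$ as $B\to\infty$, a time homogeneous reversible chain matches IGP to any prescribed accuracy. The exponent in (b) does not depend on $k$, whereas exhaustive search takes $n^{(2+o(1))k}$ steps in that range.

The standard prescription for $G$ is the equilibrium free energy. Its annealed value is $2+b^2$. Its quenched value is predicted in \cite{EKPZ} to be that of a random energy model, which in our units is $2+b^2$ for $b\le\sqrt2$ and $2\sqrt2\,b$ afterwards. Part (d) applies to both choices, so with either of them tempering does no better than LAS.

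\subsection{Simulated Annealing}
Knowledge of $F$ can be traded for restarts. An \emph{annealing run} with parameters $(B,m,T)$ starts from a uniform state. For $i=0,1,\dots,m$ in turn, it makes $U_i$ Metropolis steps at inverse temperature $iB/m$, where the $U_i$ are independent and uniform on $\{0,\dots,T\}$.

\begin{thm}[Annealing with restarts]\label{thm:anneal}
Fix $B,\eps,c>0$. There are a constant $m$ and a deterministic $T\le e^{cN}$ such that, w.h.p.\ over $\vW$,
\[
\PP\big(\text{the run ends at level at least }\cE(B)-\eps\big)\ \ge\ e^{-cN}.
\]
If $k\le\sqrt{\log n/\log\log n}$, one can instead take $m=\lceil\sqrt k\,\rceil$ and $T\le n^C$, and the probability is at least $n^{-C\sqrt k}$. Here $C$ depends only on $B$.
\end{thm}

Thus independent runs reach any fixed level below $4/3$ in total time $e^{o(N)}$.

\subsection{The Percolation Threshold}
The graph of states is finite, so we measure the length of a path by the number of times it discards all of its lines for good.

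\begin{defn}
A path $S_0,\dots,S_T$ has \emph{$M$ renewals} if there are times $0=T_0<T_1<\dots<T_M=T$ such that, for each $1\le i\le M$, we have $S_t\cap S_{t'}=\emptyset$ whenever $t\le T_{i-1}$ and $t'\ge T_i$. Let $\cN_M(x)$ be the largest size of a family of paths with $M$ renewals, no two having a state in common, all of whose states have level at least $x$.
\end{defn}

There is no restriction on $T$, and a line may leave and return any number of times before it is discarded.

\begin{thm}[Percolation]\label{thm:perc}
Fix an integer $M\ge1$, a level $x$, and $\eps>0$.
\begin{enumeratea}
\item If $x>\frac43+\frac3M$, then w.h.p.\ $\cN_M(x)=0$.
\item If $\frac3M\le x<\frac43$, then w.h.p.
\[
\sigma(x)-\eps\ \le\ \frac1N\log\cN_M(x)\ \le\ \sigma\Big(x-\frac3M\Big)+\eps .
\]
\end{enumeratea}
\end{thm}

The expected number of states above level $x\ge0$ is $e^{(2-x^2+o(1))N}$, and $\sigma(x)<2-x^2$ for $1<x<4/3$. Letting $M\to\infty$, we see two transitions. At level $1$ the long paths become exponentially rare, and at level $4/3$ they disappear.

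\subsection{Discussion}

\subsubsection{Rare connected regions}
Baldassi et al.\ \cite{Bal} proposed that algorithms succeed in frozen phases by finding rare, well connected sets of solutions. Abbe, Li and Sly \cite{ALS} proved that such sets exist in the binary perceptron at low density, and asked whether they disappear at the algorithmic threshold. Barbier \cite{Bar} and Kent-Dobias \cite{KD} study related notions of connectivity by methods of physics. For submatrices and subtensors, the out-of-equilibrium question was raised in \cite{EKPZ} and pursued in \cite{EKPZ2}.

Theorem~\ref{thm:perc} shows that in the submatrix problem the two thresholds coincide. The earlier geometric obstructions are of another type. They are the pairwise overlap gap above $1.3608\ldots$ in \cite{GL}, and the branching overlap gap of Huang and Sellke \cite{HS}, which is applied in \cite{BGG} to trees of correlated instances.

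\subsubsection{Markov chains in random landscapes}
Annealing is known to sample from some spin glasses throughout their high temperature phase; see \cite{DHMR} and its references. The result closest in spirit to ours is Sellke's theorem \cite{Se} that low temperature Langevin dynamics reaches the algorithmic threshold of pure spherical models. There that threshold is the energy at which local maxima first appear, while here it lies well above the typical local maxima. For annealing in a planted problem, see \cite{DS}.

\subsubsection{Methods}
The weight \eqref{eq:Pi} is a multicanonical weight in the sense of \cite{BN}. The profile of the states on our paths is a truncation of the profile produced by IGP \cite{GL}. The order of the updates is that of the Tower of Hanoi, and recalls the hierarchically constrained dynamics of \cite{PSAA}. Lemma~\ref{lem:comp} is a form of the flow method \cite{Si}.

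The set function in Lemma~\ref{lem:delta} is a Gaussian analogue of the predimension of Shelah--Spencer \cite{SS} and Hrushovski \cite{Hr}. We regularize it by an energy increment in the spirit of \cite{FK}. Submodular uncrossing of the kind used in Lemma~\ref{lem:saddle} is familiar from graph searching \cite{BS}. No result from these papers is needed in the proofs.

\subsubsection{Open questions}
We prove a polynomial running time only in the range of Theorem~\ref{thm:temp}(b). We do not know whether a single monotone annealing run, or the Metropolis chain at a fixed inverse temperature $B$ from a uniform start, reaches $\cE(B)$ with high probability in subexponential time. The conjecture of \cite{BGG} on arbitrary polynomial time algorithms remains open.

\section{Preliminary Results}\label{sec:pre}

All estimates are made up to factors $e^{O(\gamma N)}$, where $\gamma$ is a precision parameter. We call $\gamma$ \emph{admissible} in either of two cases:
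\begin{enumerate}[\upshape (I)]
\item $\gamma\in(0,1/9]$ is a constant;
\item $k\le\sqrt{\log n/\log\log n}$ and $\gamma=1/k$.
\end{enumerate}
We always assume that $n$ is large. Then in both cases
\begin{equation}\label{eq:gamma}
\gamma\le1/9,\qquad \gamma k\ge1,\qquad \gamma L\ge\sqrt L,\qquad \log n\le2\gamma N .
\end{equation}
In case (II) we also have $e^{\gamma N}\le n$ and $k\log k\le\gamma L$. The symbol $C_B$ denotes constants that depend only on $B$ and may change from line to line.

\subsection{A nearly submodular set function}
Fix an integer $R\ge8$ with $3R\gamma\le1$, and put
\[
h:=Rk,\qquad \lambda:=(1+3R\gamma)L,\qquad J:=\lceil\gamma k\rceil,\qquad
\xi:=\tfrac12\gamma^2N\,(1+2/\gamma)^{-(2R/\gamma+1)} .
\]
Note that $\lambda\le2L\le2\gamma N$ and $J\le2\gamma k$. In the next lemma, one should think of $e^{\delta(V)}$ as the expected number of sets of lines that carry the same pattern of large entries as $V$.

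\begin{lem}\label{lem:delta}
W.h.p.\ there is a real function $\delta$ on the sets of at most $2h$ lines, with $\delta(\emptyset)=0$, such that the following hold whenever all the sets involved have at most $2h$ lines.
\begin{enumerate}[\upshape (D1)]
\item If $V\subseteq V'$, then $\delta(V')\le\delta(V)+\lambda|V'\setminus V|$.
\item $\delta(V\cup V')+\delta(V\cap V')\le\delta(V)+\delta(V')+\xi$.
\item If $V\subseteq V'$ and $a\in\mathbb R$, then
\[
a\big(H(V')-H(V)\big)-\tfrac12a^2|E(V')\setminus E(V)|\ \le\ \lambda|V'\setminus V|-\delta(V')+\delta(V)+\xi .
\]
\item $\sum_{|V|\le2h}2^{|V|}\exp\{R\gamma L|V|-\delta(V)\}\le e^{\gamma N}$. In particular $\delta(V)\ge R\gamma L|V|-\gamma N$.
\end{enumerate}
\end{lem}

\begin{proof}
We take $\delta(V)=\lambda|V|-Q(V)$. In each case we define $Q$ together with a function $\bar Q\ge Q$ satisfying
\begin{equation}\label{eq:mgf}
\mathbb E\,e^{(1-\gamma)\bar Q(V)}\le e^{R\gamma L|V|/4}\qquad(|V|\le2h).
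\end{equation}

In case (II) let $Q(V)=\bar Q(V)=\frac12\sum_{E(V)}w_{ij}^2$. Then (D1)--(D3) hold, even with $\xi=0$. The expectation in \eqref{eq:mgf} equals $k^{|E(V)|/2}$, and $|E(V)|\le Rk|V|/2$. So \eqref{eq:mgf} follows from $k\log k\le\gamma L$.

In case (I) let $q_0=1$ and $q_{r+1}=2(q_r+1)^2$. Let $\cY_r(V)$ be the set of $n\times n$ arrays $y$ of the following form. Each line has a label in $\{0,\dots,q_r\}$, and lines outside $V$ have label $0$. The entry $y_{ij}$ depends only on the labels of row $i$ and column $j$, and vanishes if either label is $0$. Put
\[
\Gamma(y):=\sum_{i,j}\big(y_{ij}w_{ij}-\tfrac12y_{ij}^2\big),\qquad Q_r(V):=\max_{y\in\cY_r(V)}\Gamma(y)\ge0 .
\]
With the constant $I:=\lfloor5RN/\xi\rfloor+1$, define
\[
Q(V):=\max_{0\le r\le I}\{Q_r(V)-r\xi\},\qquad \bar Q:=Q_I .
\]
For a fixed labelling, the maximum of $2\Gamma$ is a chi-square variable with at most $q_I^2$ degrees of freedom. So for $V\ne\emptyset$ the expectation in \eqref{eq:mgf} is at most $(q_I+1)^{|V|}\gamma^{-q_I^2/2}$. As $L\to\infty$, this proves \eqref{eq:mgf}.

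We now prove (D4) in both cases. Let $Z_V:=2^{|V|}\exp\{\bar Q(V)-(1+2R\gamma)L|V|\}$. Since $(1-\gamma)(1+2R\gamma)\ge1+R\gamma$, the bound \eqref{eq:mgf} gives $\mathbb E Z_V^{1-\gamma}\le e^{-L|V|}$. These bounds sum to at most $(1+k/n)^{2n}\le e^{2k}$. By Markov's inequality, w.h.p.
\[
\sum_VZ_V\le\Big(\sum_VZ_V^{1-\gamma}\Big)^{1/(1-\gamma)}\le e^{3k/(1-\gamma)}\le e^{\gamma N}.
\]
This implies (D4), and also $\bar Q(V)\le\lambda|V|+\gamma N\le5RN$.

It remains to check (D1)--(D3) in case (I), on this event. Property (D1) holds because $\cY_r(V)$ increases with $V$. Since $Q_I(V)-I\xi<0$, we can write $Q(V)=\Gamma(y)-r\xi$ with $y\in\cY_r(V)$ and $r<I$. For (D3), add $a$ to the entries of $y$ in $E(V')\setminus E(V)$. The resulting array lies in $\cY_{r+1}(V')$, which gives the claim.

For (D2), write also $Q(V')=\Gamma(y')-r'\xi$ with $y'\in\cY_{r'}(V')$, and assume by symmetry that $r'\le r$. Let $y^\cap$ agree with $y'$ on $E(V\cap V')$ and vanish elsewhere, and let $y^\cup:=y+y'-y^\cap$. Then $y^\cap\in\cY_{r'}(V\cap V')$. Labelling a line by its two old labels and its membership in $V$ shows that $y^\cup\in\cY_{r+1}(V\cup V')$. At each entry, the pair $(y^\cup_{ij},y^\cap_{ij})$ is a rearrangement of $(y_{ij},y'_{ij})$. Thus $\Gamma(y^\cup)+\Gamma(y^\cap)=\Gamma(y)+\Gamma(y')$, and (D2) follows.
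\end{proof}

Whenever $\delta$ appears below, we work on the event of Lemma~\ref{lem:delta}.

\subsection{The free energy of unfrozen states}
Define the \emph{frozenness} of a set $V$ by
\[
\fr(V):=\min_{\text{orderings of }V}\ \ \max_{\text{initial segments }P}\ \{\delta(P)-\delta(V)\}\ \ge0 .
\]
The initial segments include $\emptyset$ and $V$. The next lemma is the source of the function $F$.

\begin{lem}\label{lem:energy}
For every state $S$ and every $b\in[0,B]$,
\[
\log\pi_b(S)\le-\delta(S)+B\fr(S)+C_BR\gamma N .
\]
\end{lem}

\begin{proof}
In an ordering that attains $\fr(S)$, choose initial segments $\emptyset=P_0\subset\dots\subset P_p=S$ with increments of size at most $J$ and with $p\le2/\gamma+1$. Put
\[
z_i:=|P_i|/2k,\qquad \kappa(z):=\max\{1,b\sqrt z\},\qquad \kappa_i:=\kappa(z_i),\qquad \beta:=b\sqrt{2L/k}.
\]
Then $\beta H(S)=2bNx(S)$. Apply (D3) to $P_{i-1}\subset P_i$ with $a=\beta/\kappa_i$, multiply by $\kappa_i$, and sum over $i$. This gives
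\begin{align*}
2bNx(S)\le{}&2k\lambda\sum_i\kappa_i(z_i-z_{i-1})+\frac{\beta^2}2\sum_i\frac{|E(P_i)|-|E(P_{i-1})|}{\kappa_i}\\
&-\sum_i\kappa_i\big(\delta(P_i)-\delta(P_{i-1})\big)+C_B\gamma N .
\end{align*}

Since $z_i-z_{i-1}\le\gamma$, the first term is at most $2N\int_0^1\kappa+C_BR\gamma N$.

In the second term, $1/\kappa_i$ is nonincreasing and $|E(P_i)|\le k^2z_i^2$. Summation by parts bounds this term by $b^2N\sum_i(z_i^2-z_{i-1}^2)/\kappa_i\le2b^2N\int_0^1z\,\kappa(z)^{-1}dz$.

For the third term, since $\kappa_0=1$,
\[
\sum_i\kappa_i\big(\delta(P_i)-\delta(P_{i-1})\big)=\delta(S)+\sum_i(\kappa_i-\kappa_{i-1})\big(\delta(S)-\delta(P_{i-1})\big)\ge\delta(S)-B\fr(S).
\]
Finally, direct integration gives $2\int_0^1\big(\kappa(z)+b^2z/\kappa(z)\big)\,dz=F(b)$.
\end{proof}

\subsection{A comparison lemma for hitting times}
For $\Omega\subseteq\sS$, let $\partial\Omega$ be the set of states in $\Omega$ that have a neighbor outside $\Omega$.

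\begin{lem}\label{lem:comp}
Let $Y_0,\dots,Y_\ell$ be a random path such that $\PP(Y_t=S)\le K\Pi(S)$ for all $t$ and $S$. Let $(X_t)$ be the Metropolis chain for $\Pi$, with $X_0$ distributed as $Y_0$, and let $\tau_\cT$ be its hitting time of $\cT$. Then for all $\cA,\cT,\Omega\subseteq\sS$ and every integer $T\ge1$,
\[
\PP(X_0\in\cA,\ \tau_\cT\le T)\ \ge\ \PP(Y_0\in\cA\cap\Omega,\ Y_\ell\in\cT)-\ell\sqrt{2KD}\Big(\sqrt{\Pi(\partial\Omega)}+\sqrt{\Pi(\Omega)/T}\Big).
\]
\end{lem}

\begin{proof}
Let $\mathsf P$ be the transition matrix. Its Dirichlet form is
\[
\cD(f):=\sum_S\Pi(S)f(S)(f-\mathsf Pf)(S)=\frac1{2D}\sum_{(S,S')}\min\{\Pi(S),\Pi(S')\}\,(f(S)-f(S'))^2,
\]
where the last sum is over ordered pairs of neighbors. We have $\PP(Y_t=S,Y_{t+1}=S')\le K\min\{\Pi(S),\Pi(S')\}$. So the Cauchy--Schwarz inequality, applied to each step, gives
\begin{equation}\label{eq:flow}
\EE|f(Y_0)-f(Y_\ell)|\le\ell\sqrt{2KD\,\cD(f)} .
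\end{equation}

Let $f_1(S)$ be the probability that the chain started at $S$ hits $\partial\Omega$ strictly before $\cT$. This function takes values in $[0,1]$, vanishes on $\cT$, and is harmonic off $\partial\Omega\cup\cT$. Hence $\cD(f_1)\le\Pi(\partial\Omega)$.

Let $p_t(S)$ be the probability that the chain started at $S$ is in $\Omega\setminus\cT$ at all times $0,\dots,t$, and let $f_2:=T^{-1}\sum_{t<T}p_t\ge p_T$. Then $f_2=0$ off $\Omega\setminus\cT$, and $f_2-\mathsf Pf_2=(1-p_T)/T$ on $\Omega\setminus\cT$. Hence $\cD(f_2)\le\Pi(\Omega)/T$.

From a state $S\in\Omega$, the chain has $\tau_\cT\le T$ with probability at least $1-f_1(S)-f_2(S)$. Average this bound at $S=Y_0$ over the event $\{Y_0\in\cA\cap\Omega,\ Y_\ell\in\cT\}$. On this event $f_1(Y_\ell)=f_2(Y_\ell)=0$, so \eqref{eq:flow} finishes the proof.
\end{proof}

\section{Structure of the Saddles}\label{sec:saddle}

For $|P|\le h$ define
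\[
\Delta(P):=\max\{\delta(P)-\delta(U):\ U\supseteq P,\ |U\setminus P|\le h\}\ \ge0 .
\]
A large value of $\Delta(P)$ means that $P$ lies next to an improbable structure, that is, a trap. By (D4), such sets are rare, by a factor $e^{-\Delta(P)}$. This alone does not give a bottleneck, because Lemma~\ref{lem:energy} allows frozen states an extra weight $e^{B\fr(S)}$ and $B$ is large. We need a region whose boundary states lie next to a trap and are at the same time unfrozen.

Let $\sM$ be a set of lines. Let $\eta$ be a real function on the subsets of $\sM$ that is nonincreasing under inclusion. Call $P\subseteq\sM$ \emph{safe} if
\[
|P|\le h\qquad\text{and}\qquad\Delta(P)+\gamma L|P|\le\eta(P).
\]
Call $A$ \emph{accessible} if there is a chain $\emptyset=P_0\subseteq\dots\subseteq P_r=A$ of safe sets with $|P_i\setminus P_{i-1}|\le J$ for all $i$. Call $V$ \emph{covered} if it is contained in an accessible set. Call $V$ \emph{critical} if it is covered and $V\cup\{v\}$ is not covered for some $v\in\sM$.

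\begin{lem}[Structure lemma]\label{lem:saddle}
Let $V$ be covered. Let $\eta_-\le\eta_+$ be numbers such that $\eta(P)\ge\eta_-$ for all $P\subseteq\sM$, and $\eta(P)\le\eta_+$ for all $P\subseteq\sM$ that meet $V$. Then
\begin{equation}\label{eq:frcov}
\fr(V)\le\max\{\eta_+,0\}+2R\gamma N .
\end{equation}
If $V$ is critical, there is $U\supseteq V$ with $|U|\le2h$ such that one of the following holds:
\begin{enumerate}[\upshape (i)]
\item $|U|\ge h$ and $\delta(U)\le\delta(V)+2R\gamma N$;
\item $\delta(U)\le\delta(V)-\eta_-+2R\gamma N$ and $\fr(V)\le\eta_+-\eta_-+2R\gamma N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A\supseteq V$ be an accessible set of least cardinality, and let $P_0,\dots,P_r$ be a shortest chain for it. Any two consecutive increments have total size greater than $J$. Therefore $r\le2h/J+1\le2R/\gamma+1$.

\smallskip\noindent{\bf Step 1.} We claim that
\begin{equation}\label{eq:min}
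\delta(A)\le\delta(Z)+\gamma^2N\qquad\text{whenever }V\subseteq Z\subseteq A .
\end{equation}
Let $A'$ minimize $\delta$ among the sets between $V$ and $A$, and put $g_i:=|P_i\setminus A'|$. Fix $1\le i\le r$, and let
\[
A'':=A'\cup P_{i-1},\qquad P_j':=P_j\cap A''.
\]
For $j<i$ we have $P_j'=P_j$. For $j\ge i$, take $U$ attaining $\Delta(P_j')$, and let $Z:=U\cap P_j$. Then $Z\cap A''=P_j'$. By the choice of $A'$ and (D1),
\[
\delta(Z\cup A'')\ge\delta(A')\ge\delta(A'')-\lambda g_{i-1}.
\]
Applying (D2) first to $Z,A''$ and then to $U,P_j$ gives
\begin{align*}
\delta(P_j')&\le\delta(Z)+\lambda g_{i-1}+\xi,\\
\delta(Z)-\delta(U)&\le\delta(P_j)-\delta(U\cup P_j)+\xi\le\Delta(P_j)+\xi .
\end{align*}
Thus, for $j\ge i$,
\[
\Delta(P_j')\le\Delta(P_j)+\lambda g_{i-1}+2\xi,\qquad |P_j'|\le|P_j|-(g_i-g_{i-1}).
\]

If $\gamma L(g_i-g_{i-1})>\lambda g_{i-1}+2\xi$, then all the $P_j'$ are safe. In that case $A''$ is an accessible superset of $V$ that is smaller than $A$, a contradiction. Since $\lambda\le2L$, we conclude that
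\[
\lambda g_i+2\xi\le(1+2/\gamma)(\lambda g_{i-1}+2\xi)\qquad(1\le i\le r).
\]
As $g_0=0$, the definition of $\xi$ gives $\lambda g_r\le\gamma^2N$. By (D1), $\delta(A)\le\delta(A')+\lambda g_r$. This proves \eqref{eq:min}.

\smallskip\noindent{\bf Step 2.} We claim that for every $U\supseteq A$ with $|U|\le h$,
\begin{equation}\label{eq:fr}
\fr(V)\le\max\{\eta_+-\delta(A)+\delta(U),\,0\}+5\gamma N .
\end{equation}
If $P_j$ meets $V$, then $\delta(P_j)-\delta(U)\le\Delta(P_j)\le\eta_+$. By (D2) and \eqref{eq:min},
\[
\delta(P_j\cap V)-\delta(V)\le\delta(P_j)-\delta(P_j\cup V)+\xi\le\eta_++\delta(U)-\delta(A)+\gamma N .
\]
If $P_j$ does not meet $V$, the left side equals $-\delta(V)\le\gamma N$. Order $V$ so that the sets $P_j\cap V$ are initial segments. By (D1), passing to an intermediate segment adds at most $J\lambda\le4\gamma N$. This proves \eqref{eq:fr}. Taking $U=A$ gives \eqref{eq:frcov}.

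\smallskip\noindent{\bf Step 3.} Suppose that $v\in\sM$ and $V\cup\{v\}$ is not covered. Then $A\cup\{v\}$ is not safe. If $|A|=h$, then (i) holds with $U=A$, by \eqref{eq:min}.

Otherwise $\Delta(A\cup\{v\})>\eta_--R\gamma N$. Let $U$ attain $\Delta(A\cup\{v\})$. By (D1),
\[
\delta(A)-\delta(U)\ge\max\{\eta_--R\gamma N,\,0\}-2\gamma N .
\]
If $|U|\ge h$, this and \eqref{eq:min} give (i). If $|U|<h$, this together with \eqref{eq:min} and \eqref{eq:fr} gives (ii), because $R+7\le2R$.
\end{proof}

\begin{prop}[The bottleneck]\label{prop:basin}
For all $B,C_1>0$ there are $C_2,\gamma_0>0$ with the following property. For every admissible $\gamma\le\gamma_0$, w.h.p.\ there is $\Omega\subseteq\sS$ such that for all $b\in[0,B]$,
\[
\frac{|\sS\setminus\Omega|}{|\sS|}\le e^{-C_1\gamma N},\qquad \pi_b(\partial\Omega)\le e^{-C_1\gamma N},\qquad\pi_b(\Omega)\le e^{C_2\gamma N}.
\]
\end{prop}

\begin{proof}
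Let $R$ be large in terms of $B$ and $C_1$, and let $\gamma_0:=1/(3R)$. Take $\sM$ to be the set of all lines, and take $\eta$ to be the constant $R^2\gamma N/(B+1)$. The empty set is safe, since $\Delta(\emptyset)\le\gamma N$. Let $\Omega$ be the set of covered states. By \eqref{eq:frcov}, Lemma~\ref{lem:energy} and (D4),
\[
\pi_b(\Omega)\le e^{B\eta+C_BR\gamma N}.
\]

Divide the critical sets into types (i) and (ii) according to Lemma~\ref{lem:saddle}, applied with $\eta_\pm=\eta$. A given set $U$ serves at most $2^{|U|}$ sets $V$. Since $R\gamma Lh=(B+1)\eta$, property (D4) gives
\begin{equation}\label{eq:types}
\sum_{V\text{ of type (i)}}e^{-\delta(V)}\le e^{3R\gamma N-(B+1)\eta},\qquad
\sum_{V\text{ of type (ii)}}e^{-\delta(V)}\le e^{3R\gamma N-\eta}.
\end{equation}
Every state in $\partial\Omega$ is critical. Its frozenness is at most $\eta+2R\gamma N$ in type (i), and at most $2R\gamma N$ in type (ii). So Lemma~\ref{lem:energy} and \eqref{eq:types} give
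\[
\pi_b(\partial\Omega)\le2e^{C_BR\gamma N-\eta}.
\]

Finally, every state outside $\Omega$ contains a critical set, because $\emptyset$ is covered. A uniform state contains a given set $V$, with $|V|\le2k$, with probability at most
\[
(k/n)^{|V|}=e^{-L|V|}\le e^{6R\gamma N-\delta(V)},
\]
where we used $\delta(V)\le\lambda|V|$. By \eqref{eq:types}, $|\sS\setminus\Omega|/|\sS|\le2e^{9R\gamma N-\eta}$.

Since $\eta$ is quadratic in $R$, a large $R$ gives the first two bounds of the proposition. The third then holds with a suitable $C_2$.
\end{proof}

\section{Construction of Long Paths}\label{sec:paths}

The states on our paths are ordered, and each line is chosen to have a large sum against the lines that precede it. Replacing an early line slightly damages all later ones. We therefore renew all later lines before touching an early line again.

Put $\omega:=4^k$. \emph{Round $i$} consists of the steps $t$ with $i\omega<t\le(i+1)\omega$.

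\begin{prop}\label{prop:path}
Fix $B,\alpha>0$ and an admissible $\gamma$. Let $m\le k$ and $b_0,\dots,b_m\in[0,B]$. Let $\sL_0,\dots,\sL_m$ be sets of lines, each containing at least $\alpha n$ rows and $\alpha n$ columns. All these data are deterministic. Then w.h.p.\ there is a random path $(Y_t)_{0\le t\le(m+1)\omega}$, with $Y_0$ uniform on $\sS$, such that the following hold.
\begin{enumeratea}
\item The lines inserted in round $i$ belong to $\sL_i$. For $t\ge\omega$, every line of $Y_t$ was inserted at a step in $(t-\omega,t]$.
\item If $i\ge1$ and $i\omega\le t\le(i+1)\omega$, then $x(Y_t)\ge\cE(\min\{b_{i-1},b_i\})-C_B\gamma$, and for all $S$,
\[
\PP(Y_t=S)\le\exp\{N(b_i-b_{i-1})^2+C_B\gamma N\}\,\pi_{b_i}(S).
\]
If moreover $b_{i-1}=b_i$, then $\PP(Y_t=S)\le\exp\{-N\sigma(\cE(b_i))+C_B\gamma N\}$.
\item If $b_0=0$ and $t\le\omega$, then $\PP(Y_t=S)\le e^{4\gamma N}\pi_0(S)$ for all $S$.
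\end{enumeratea}
\end{prop}

\begin{proof}
We keep the current state as a tuple $(v_1,\dots,v_{2k})$, with rows in the odd positions and columns in the even positions. Position $j$ is preceded by $d_j:=\lfloor j/2\rfloor$ positions of the opposite type, and $\sum_jd_j=k^2$. Put
\[
a_j(b):=\min\{b,\sqrt{2k/j}\},\quad y_j(b):=(1-3\gamma)a_j(b)\sqrt{2L/k},\quad \rho:=B\sqrt{2L/k}+2\sqrt{\log k}.
\]
Then $d_jy_j(b)^2/2\le(1-3\gamma)^2L\le(1-5\gamma)L$.

\smallskip\noindent{\bf Candidates.}
Consider a line of $\sL_i$ that has the type of position $j$ and is not in the current state. It is a \emph{candidate} for position $j$ in round $i$ if it meets two conditions:
\begin{itemize}
\item its entries against the $d_j$ earlier lines of opposite type have sum at least $d_jy_j(b_i)$;
\item its entries against all $k$ lines of opposite type have absolute value at most $\rho$.
\end{itemize}

Fix the tuple and write $y=y_j(b_i)$. Shift the means of the $d_j$ entries in the first condition to $y$. Under the shifted law, with probability at least $1/3-2/k\ge1/4$, their sum lies in $[d_jy,\,d_jy+\sqrt{d_j}]$ and the second condition holds. Undoing the shift, we find that a given line is a candidate with probability at least $\frac14\exp\{-d_jy^2/2-\sqrt{2L}\}$.

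The number of candidates is thus binomial. By \eqref{eq:gamma}, its mean is at least
\[
2n\,e^{-d_jy^2/2-2\gamma L}\ge2ke^{3\gamma L}.
\]
It falls below half its mean with probability at most $\exp\{-ke^{3\gamma L}/4\}$. The set of candidates depends only on $i$, $j$, the state, and the set of earlier lines. There are at most $e^{3N}$ choices of these, and $e^{3\gamma L}/L\to\infty$. So w.h.p., for all tuples and all $i,j$,
\begin{equation}\label{eq:cand}
\#\{\text{candidates}\}\ge n\exp\{-d_jy_j(b_i)^2/2-2\gamma L\}.
\end{equation}

\smallskip\noindent{\bf The path.}
Start from a uniform tuple. At step $t\ge1$, let $2^{\nu}$ be the largest power of two dividing $t$. Replace the line in position $\max\{1,2k-\nu\}$ by a uniformly chosen candidate.

Position $j\ge2$ is updated at the odd multiples of $2^{2k-j}$. The positions before it are updated at the even multiples. So exactly one earlier position is updated between consecutive updates of position $j$. Also, every position is updated in any $\omega$ consecutive steps, which proves (a).

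\smallskip\noindent{\bf Estimates.}
Let $i$ and $t$ be as in (b). Let $t_j\le t$ be the last step at which position $j$ was updated. This step is deterministic and lies in round $i-1$ or $i$. Write $a_j$ and $y_j$ for the values used at step $t_j$, and let $\langle f\rangle:=k^{-2}\sum_jd_jf_j$.

Since step $t_j$, at most one line before position $j$ has changed. Each entry of the current submatrix was checked when the more recently inserted of its two lines arrived, so it is at most $\rho$ in absolute value. The sum of $v_j$ against the earlier lines is therefore still at least $d_jy_j-2\rho$. Summing over $j$ and using \eqref{eq:gamma},
\begin{equation}\label{eq:level}
x(Y_t)\ge\langle a\rangle-C_B\gamma .
\end{equation}

To obtain a given tuple at time $t$, the path must make a prescribed choice at each of the steps $t_j$. A state corresponds to $k!^2\le k^{2k}$ tuples. Hence \eqref{eq:cand} gives
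\begin{equation}\label{eq:atom}
\PP(Y_t=S)\le\exp\{N(-2+\langle a^2\rangle+4\gamma)\}.
\end{equation}

Comparing sums with integrals, uniformly in $b\in[0,B]$,
\begin{align*}
\langle a(b)\rangle&=2\int_0^1z\min\{b,z^{-1/2}\}\,dz+O_B(1/k)=\cE(b)+O_B(1/k),\\
\langle a(b)^2\rangle&=2\int_0^1\min\{b^2z,1\}\,dz+O_B(1/k)=2-\sigma(\cE(b))+O_B(1/k).
\end{align*}
With \eqref{eq:level} and \eqref{eq:atom}, these identities prove the first and last claims of (b). They also show that $F(b)=2+b^2-\langle(b-a(b))^2\rangle+O_B(1/k)$. So for $S$ in the support of $Y_t$,
\[
\frac1N\log\frac{\PP(Y_t=S)}{\pi_{b_i}(S)}\le\langle(b_i-a)^2\rangle-\langle(b_i-a(b_i))^2\rangle+C_B\gamma .
\]
For each $j$, either $a_j=a_j(b_i)$, or $a_j$ lies between $b_{i-1}$ and $b_i$. The right side is thus at most $(b_i-b_{i-1})^2+C_B\gamma$. This completes (b).

For (c), repeat the proof of \eqref{eq:atom} with $a=0$. Each position that has not yet been updated contributes a factor at most $1/(n-k)\le e^{2\gamma L}/n$. Since $\pi_0=e^{-2N}$, the claim follows.
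\end{proof}

\section{Proofs for the Markov Chains}\label{sec:chains}

We first fix a setting for the positive results. Let $\gamma$ be admissible and sufficiently small in terms of $B$ and $\eps$, and let $\gamma^{-1/2}\le m\le k$. Apply Proposition~\ref{prop:path} with $b_i=iB/m$, taking every $\sL_i$ to be the set of all lines. The path has length $\ell:=(m+1)\omega\le e^{\gamma N}$ and ends at level at least $\cE(B)-\eps$. There is a constant $C_0=C_0(B)$ such that, with $K:=e^{C_0\gamma N}$,
\begin{equation}\label{eq:K}
\PP(Y_t=S)\le K\pi_{b_i}(S)\qquad(0\le i\le m,\ \ i\omega\le t\le(i+1)\omega).
\end{equation}

Take $\Omega$ from Proposition~\ref{prop:basin} with $C_1:=C_0+9$. Put
\[
T:=\lceil e^{(C_1+C_2)\gamma N}\rceil,\qquad \zeta:=2e^{-\gamma N}.
\]
The constants $C_1$ and $C_2$ depend only on $B$. We have $2D\le n^2\le e^{4\gamma N}$ and $m+1\le e^{\gamma N}$. Hence, whether $\Pi$ is one of the $\pi_{b_i}$ or their sum,
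\begin{equation}\label{eq:err}
\ell\sqrt{2KD}\Big(\sqrt{\Pi(\partial\Omega)}+\sqrt{\Pi(\Omega)/T}\Big)\le\zeta .
\end{equation}
A path that starts in $\Omega$ can leave it only through $\partial\Omega$. So \eqref{eq:K} also gives
\begin{equation}\label{eq:stay}
\PP(Y_t\notin\Omega\text{ for some }t)\le(1+\ell K)e^{-C_1\gamma N}\le\zeta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:temp}]
For (a) and (b), take $m=k$. The weight \eqref{eq:Pi} is then $\Pi=\sum_i\pi_{b_i}$. Apply Lemma~\ref{lem:comp} with $\cA=\sS$ and $\cT=\{S:x(S)\ge\cE(B)-\eps\}$. By \eqref{eq:K}--\eqref{eq:stay},
\[
\PP\big(\tau(\cE(B)-\eps)\le T\big)\ge1-2\zeta\to1 .
\]
A small constant $\gamma$ gives $T\le e^{cN}$, which proves (a). The choice $\gamma=1/k$ gives $T\le n^{C_1+C_2+1}$, which proves (b).

For (c) and (d), the initial law satisfies $|\sS|^{-1}\le(k/n)^{2k}=\pi_0\le\Pi$. The measure $\Pi$ is invariant, so at every time $t$ the chain satisfies
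\begin{equation}\label{eq:warm}
\PP(X_t=S)\le\Pi(S).
\end{equation}
Now apply Proposition~\ref{prop:basin} with $B+\eps$ in place of $B$ and with $C_1=1$. Choose a constant admissible $\gamma\le\gamma_0$ with $(C_2+1)\gamma\le\eps^2$.

Since $F(b+\eps)-F(b)\le2\eps\cE(b)+\eps^2$, we have $\pi_b(S)\le e^{-\eps^2N}\pi_{b+\eps}(S)$ whenever $x(S)\ge\cE(b)+\eps$. Therefore
\begin{equation}\label{eq:tilt}
\pi_b\big(\{S\in\Omega:\ x(S)\ge\cE(b)+\eps\}\big)\le e^{-\gamma N}\qquad(0\le b\le B).
\end{equation}
The chain starts in $\Omega$ w.h.p. In order to reach level $\cE(B)+\eps$, it must then visit
\[
\partial\Omega\cup\{S\in\Omega:x(S)\ge\cE(B)+\eps\}.
\]
When $G=F$, this set has $\Pi$-weight at most $2(k+1)e^{-\gamma N}$. By \eqref{eq:warm} and a union bound over $t$, part (c) holds with $c=\gamma/2$.

In (d) we have $\Pi=\sum_be^{-N(G(b)-F(b))}\pi_b$, and we may assume that $1+\eps<B$. Decrease $\gamma$ so that $G-F\ge(C_2+1)\gamma$ on $[1+\eps,B]$. Then each term of $\Pi$ gives weight at most $e^{-\gamma N}$ to $\{S\in\Omega:x(S)\ge1+2\eps\}$. For $b\le1+\eps$ this follows from \eqref{eq:tilt}, and for larger $b$ it follows from $\pi_b(\Omega)\le e^{C_2\gamma N}$. The bound on $\Pi(\partial\Omega)$ persists because $G\ge F$. The same union bound proves (d) with $2\eps$ in place of $\eps$, which suffices.
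\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anneal}]
Use the setting at the start of this section with $m=\lceil\gamma^{-1/2}\rceil$. For $-1\le i\le m$, let $\nu_i$ be the law of $Y_{(i+1)\omega}$, and let $\mu_i$ be the law of the run after stage $i$. Both $\mu_{-1}$ and $\nu_{-1}$ are uniform. Put
\[
\theta:=\frac{\zeta}{T+1},\qquad \cA_i:=\{S:\ \mu_i(S)\ge\theta^{i+1}\nu_i(S)\}.
\]
We show by induction that $\nu_i(\cA_i)\ge1-3(i+1)\zeta$. This is clear for $i=-1$.

Let $i\ge0$ and $\cT:=\sS\setminus\cA_i$. Let $(X_t)$ be the Metropolis chain at inverse temperature $b_i$, started from $\nu_{i-1}$. Since the duration of stage $i$ is uniform on $\{0,\dots,T\}$,
\[
\theta^{i+1}\ \ge\ \mu_i(\cT)\ \ge\ \frac{\theta^i}{T+1}\,\PP(X_0\in\cA_{i-1},\ \tau_\cT\le T).
\]
So the last probability is at most $\zeta$. On the other hand, apply Lemma~\ref{lem:comp} to $Y_{i\omega},\dots,Y_{(i+1)\omega}$ with $\Pi=\pi_{b_i}$. By \eqref{eq:K}--\eqref{eq:stay}, the same probability is at least $\nu_{i-1}(\cA_{i-1})-\nu_i(\cA_i)-2\zeta$. This completes the induction.

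Since $m\zeta\to0$, we get $\nu_m(\cA_m)\ge1/2$. The law $\nu_m$ is supported on levels at least $\cE(B)-\eps$. The run therefore succeeds with probability at least
\[
\tfrac12\theta^{m+1}\ge\exp\{-C_B\sqrt\gamma\,N\}.
\]
A small constant $\gamma$ gives the first assertion of the theorem, and $\gamma=1/k$ gives the second.
\end{proof}

\section{Proof of the Percolation Theorem}\label{sec:perc}

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
{\bf Upper bounds.} Let $\gamma$ be a small constant and let $R:=\lceil\sqrt{6/\gamma}\,\rceil$, so that $R\gamma\to0$ as $\gamma\to0$. We show that, on the event of Lemma~\ref{lem:delta}, every path with $M$ renewals contains a nearly unfrozen state.

Fix such a path. For a line $v$ that it uses, let $\ep(v)$ be the least $i$ such that $v$ appears at some time $t\le T_i$. Let $\ep(P):=\max_{v\in P}\ep(v)$, with $\ep(\emptyset)=0$. We use the notions of Section~\ref{sec:saddle} with
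\[
\eta(P):=5N-\frac{6N}M\ep(P),\qquad \sM_t:=S_0\cup\dots\cup S_t .
\]

Every $P\subseteq S_0$ is safe, because $\Delta(P)+\gamma L|P|\le2k\lambda+3\gamma N\le5N$. So $S_0$ is covered relative to $\sM_0$. Every line of $S_T$ has $\ep=M$, so $\eta(P)<0$ for every $P$ that meets $S_T$. Hence $S_T$ is not covered relative to $\sM_T$.

Let $t+1$ be the first time at which $S_{t+1}$ is not covered relative to $\sM_{t+1}$. Then $S_t$ is critical relative to $\sM_{t+1}$. Suppose that $T_i\le t<T_{i+1}$. All lines of $S_t$ have $\ep\ge i$, and all lines of $\sM_{t+1}$ have $\ep\le i+1$. So Lemma~\ref{lem:saddle} applies with $\eta_+-\eta_-=6N/M$.

Alternative (i) of that lemma is impossible. Indeed, (D4) would give $\delta(U)\ge(6-\gamma)N$, whereas $\delta(S_t)+2R\gamma N\le5N$. Therefore
\[
\fr(S_t)\le6N/M+2R\gamma N .
\]

Suppose now that the path stays at levels at least $x$, and fix $b>0$. Lemma~\ref{lem:energy} with $B=b$ gives
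\[
\delta(S_t)\le N\big\{F(b)-2b(x-3/M)+C_bR\gamma\big\}.
\]
By (D4), for any $r$ at most $e^{r+\gamma N}$ states have $\delta(S)\le r$. Paths with no common state contain different states $S_t$. Taking $\gamma$ small, we conclude that for all fixed $b,\eps'>0$, w.h.p.
\[
\cN_M(x)\le\exp\big\{N\big(F(b)-2b(x-3/M)+\eps'\big)\big\}.
\]
If $x-3/M>4/3$, the exponent is negative for large $b$, which proves (a). Optimizing over $b$ gives the upper bound in (b).

\smallskip\noindent{\bf Lower bound.} Choose $b$ with $\cE(b)>x$ and $\sigma(\cE(b))>\sigma(x)-\eps/2$. Apply Proposition~\ref{prop:path} with $m=M$, all $b_i=b$, pairwise disjoint sets $\sL_0,\dots,\sL_M$, and a small constant $\gamma$. Every realization of $(Y_t)_{\omega\le t\le(M+1)\omega}$ has $M$ renewals, occurring at the ends of the rounds, and stays above level $x$.

Take a maximal family of realizations, no two of which have a state in common. It occupies at most $(M\omega+1)\cN_M(x)$ states, and every realization visits one of them. By part (b) of Proposition~\ref{prop:path} and a union bound,
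\[
1\le(M\omega+1)^2\,\cN_M(x)\,\exp\{-N\sigma(\cE(b))+C_b\gamma N\}.
\]
Since $\log\omega=o(N)$, the lower bound follows.
\end{proof}

\end{document}
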